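# Optimal Bounds for Estimating Quantum Partition Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a quantum algorithm that, for an $n$-qubit Hamiltonian $0\preceq H\preceq hI$, estimates $\ln\operatorname{Tr}e^{-\beta H}$ to additive error $\varepsilon$. It uses $O(L/\varepsilon)$ reflections about purified Gibbs states and $O(\beta h/\varepsilon)$ queries to a block encoding of $H$, where $L=\lceil\sqrt{n\ln(1+\beta h/n)}\rceil$. The previous best algorithm [Wang, França and Slezak, 2026] uses $\widetilde O(\beta h/\varepsilon)$ preparations of these states. At constant temperature, the number of thermal queries thus drops from $\widetilde O(n/\varepsilon)$ to $O(\sqrt n/\varepsilon)$. A gate-efficient version loses only logarithmic factors and never queries temperatures in superposition. In that model the previous bound was $\widetilde O(n^{5/4}/\varepsilon)$.

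We also prove that $\Omega(L/\varepsilon)$ thermal queries are necessary, even with exponentially many queries to $H$. Together with a known lower bound on block-encoding queries, this determines both query complexities up to constant factors.

For classical Hamiltonians accessed through Markov chains of spectral gap $\delta$, we show that $\Theta(L/(\varepsilon\sqrt\delta))$ quantum walk steps are necessary and sufficient. The upper bound remains true with $1/\delta$ replaced by the autocorrelation time of functions of the energy.

## 1 Introduction

Estimating a partition function is a central task in statistical physics and approximate counting. Let $H$ be a Hermitian matrix of dimension $N\le 2^n$ with $0\preceq H\preceq hI$. Its partition function at inverse temperature $s$ is $Z(s)=\operatorname{Tr}e^{-sH}$, and its purified Gibbs state is
$$\psi_s=Z(s)^{-1/2}\,(e^{-sH/2}\otimes I)\sum_{\omega}|\omega\rangle|\omega\rangle .$$
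Given $\beta$ and $\varepsilon\in(0,1]$, the goal is to output an *$\varepsilon$-estimate*, that is, a number within $\varepsilon$ of $\ln Z(\beta)$.

We call $H$ *classical* if it is diagonal. In that case we identify $|\omega\rangle|\omega\rangle$ with $|\omega\rangle$, so that $\psi_s=\sum_\omega\sqrt{\pi_s(\omega)}|\omega\rangle$ for the Gibbs distribution $\pi_s$.

Let $|\bot\rangle$ be an extra basis vector. To *exchange* it with a unit vector $\phi$ orthogonal to it means to apply $I-vv^\dagger$ with $v=|\bot\rangle-\phi$. We consider the following queries, all of which may be controlled.

- **Block:** applies a Hermitian unitary whose top-left block is $H/h$. Any block encoding of $H/h$ can be made Hermitian with two calls.
- **Prepare$(s)$:** exchanges $|\bot\rangle$ and $\psi_s$.
- **Reflect$(s)$:** applies $I-2\psi_s\psi_s^\dagger$.
- **Energy:** for classical $H$, given $\omega$, XORs a description of $H(\omega)$ into a register.
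- **Walk$(s)$:** for classical $H$, given $\omega$, exchanges $|\bot\rangle$ and $\sum_{\omega'}\sqrt{\mathcal P_s(\omega,\omega')}|\omega'\rangle$. Here $\mathcal P_s$ is an ergodic Markov chain that is reversible with respect to $\pi_s$ [Sze04].

We call Prepare, Reflect and Walk *thermal* queries. Reflect can be built from any unitary that prepares $\psi_s$ and its inverse. Temperatures are *superposed* if $s$ may be held in a quantum register, and *fixed* if each query names a classical value of $s$.

Earlier work divides according to whether $H$ is classical. For classical $H$ with energies in $\{0,\dots,h\}$, Štefankovič, Vempala and Vigoda [SVV09] found cooling schedules of length $\widetilde O(\sqrt n)$. This line of work led to randomized algorithms with $O(n\log h/\varepsilon^2)$ Gibbs samples [Kol18, GLYYZ26]. For chains of gap $\delta$, the quantum algorithms of Montanaro [Mon15], Harrow and Wei [HW20], and Arunachalam et al. [AHNTW22] led to a cost of $\widetilde O(n/(\varepsilon\sqrt\delta))$. Cornelissen and Hamoudi [CH23] reduced $n$ to $n^{3/4}$. Recently, in work on volume estimation, Zhang [Zha26] showed that a product of $\ell$ annealing ratios can be estimated with $\widetilde O(\ell/\varepsilon)$ reflections. On the known schedules this gives a $\sqrt n$ dependence, up to logarithmic factors.

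For general $H$, individual energies cannot be read off, and the known bounds are much weaker. Wang, França and Slezak [WFS26] studied how few preparations suffice for $1/\varepsilon$ scaling. For constant $\beta$ and $h=\Theta(n)$, they use $\widetilde O(n^{5/4}/\varepsilon)$ Prepare and Block queries with fixed temperatures, and $\widetilde O(n/\varepsilon)$ with superposed temperatures. They also proved that $\Omega(\beta h/\varepsilon)$ Block queries are necessary. This leaves a gap of $n^{1/4}$ for Block queries with fixed temperatures, and it does not determine the number of thermal queries in either model.

On the side of lower bounds for thermal queries, Chen and Nannicini [CN24] proved an $\Omega(1/\varepsilon)$ bound for a class of reflection algorithms. They asked for a bound that grows with $n$. An $\Omega(\sqrt n/\varepsilon)$ bound for reflections has since been announced in [Sen26, §10.35.1]. We study the following questions.

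> *How many thermal queries does the partition function of a general Hamiltonian require?*
>
> *Can one algorithm be optimal in both thermal queries and queries to the Hamiltonian?*

We answer the first question up to a constant factor, and we answer the second positively. Our starting point is Chanda's *ratio of estimators* for the average degree of a graph [Cha25]. That method estimates only a truncated part of a sum, and corrects for the truncation exactly by estimating the bias of a coin.

Section 2 states the results and Section 3 explains the ideas. Section 4 collects tools. Section 5 gives the algorithm and Section 6 the lower bounds. The longer proofs are in the appendices.

## 2 Overview of Our Results

Throughout, we assume $1\le\beta h\le 2^n$ and write
$$L=\Big\lceil\sqrt{n\ln(1+\beta h/n)}\,\Big\rceil .$$
In our bounds, $O(\cdot)$ hides universal constants and $\widetilde O(\cdot)$ hides powers of $\log(2\beta h/\varepsilon)$. We make no assumption on the spectrum of $H$ beyond $0\preceq H\preceq hI$.

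> **Theorem 1 (Upper Bound - General Hamiltonians).** With superposed temperatures, there is an algorithm that outputs an $\varepsilon$-estimate with probability at least $9/10$, using $O(L/\varepsilon)$ Reflect queries and $O(\beta h/\varepsilon)$ Block queries.

Theorem 1 bounds queries only. The next result gives explicit circuits in the weaker model.

> **Theorem 2 (Upper Bound - Fixed Temperatures).** With fixed temperatures, there is an algorithm that outputs an $\varepsilon$-estimate with probability at least $9/10$, using $\widetilde O(L/\varepsilon)$ Reflect queries and $\widetilde O(\beta h/\varepsilon)$ Block queries. Apart from preparing the maximally entangled state $\psi_0$ twice, it uses $\widetilde O((n_B+1)\beta h/\varepsilon)$ other gates, where $n_B$ is the number of ancilla qubits of Block.

| Result | Temperatures | Thermal queries | Block queries |
|---|---|---|---|
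| [WFS26] | fixed | $\widetilde O(n^{5/4}/\varepsilon)$ Prepare | $\widetilde O(n^{5/4}/\varepsilon)$ |
| Theorem 2 | fixed | $\widetilde O(\sqrt n/\varepsilon)$ Reflect | $\widetilde O(n/\varepsilon)$ |
| [WFS26] | superposed | $\widetilde O(n/\varepsilon)$ Prepare | $\widetilde O(n/\varepsilon)$ |
| Theorem 1 | superposed | $O(\sqrt n/\varepsilon)$ Reflect | $O(n/\varepsilon)$ |
| Lower bounds | superposed | $\Omega(\sqrt n/\varepsilon)$, Theorem 4 | $\Omega(n/\varepsilon)$, [WFS26] |

*Table 1: Query complexities for constant $\beta$ and $h=\Theta(n)$.*

**Remark (Low temperatures).** The number of thermal queries in [WFS26] grows at least linearly in $\beta$. Ours grows as $\sqrt{\log\beta}$.

For classical $H$, we say that $\tau\ge1$ bounds the *energy autocorrelation time* if, for every $s\in[0,\beta]$ and every real function $f$, the stationary chain $(X_t)$ with transition matrix $\mathcal P_s$ satisfies
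$$\sum_{t\ge0}\operatorname{Cov}\big(f(H(X_0)),f(H(X_t))\big)\le\tau\operatorname{Var}f(H(X_0)).$$
If all the chains have spectral gap at least $\delta$, then $\tau=1/\delta$ is valid. Slow modes that are uncorrelated with all functions of the energy do not affect $\tau$.

> **Theorem 3 (Upper Bound - Markov Chains).** For classical $H$, given such a $\tau$, there is an algorithm with superposed temperatures that outputs an $\varepsilon$-estimate with probability at least $9/10$, using $O(\sqrt\tau L/\varepsilon)$ Walk queries and $O(L/\varepsilon)$ Energy queries.

Our lower bound holds for classical Hamiltonians and allows superposed temperatures.

> **Theorem 4 (Lower Bound).** There are constants $c,C>0$ such that the following holds whenever $q=\min(n,\beta h)\ge C$ and $\varepsilon,\delta\in[2^{-cn},1]$. Suppose an algorithm outputs an $\varepsilon$-estimate with probability at least $2/3$ for every classical $H$, and makes at most $2^{cq}/\varepsilon$ Block and Energy queries.
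>
> 1. If its other queries are Prepare and Reflect, it makes $\Omega(L/\varepsilon)$ of them.
> 2. If its other queries are Walk queries to chains promised to have gap at least $\delta$, it makes $\Omega(L/(\varepsilon\sqrt\delta))$ of them.

**Remark (Optimality).** Some limit on queries to $H$ is needed, since they alone determine $Z(\beta)$. For $\varepsilon\le\beta h/16$, $\Omega(\beta h/\varepsilon)$ Block queries are necessary even when Prepare queries are free [WFS26]. In these ranges, both bounds of Theorem 1 are therefore optimal.

> **Corollary 5 (Approximate Counting).** Let $n$ be large, $n\le h\le2^{n/2}$, and $\varepsilon,\delta\in[2^{-cn},1]$. Consider Hamiltonians $H:\{0,1\}^n\to\{0,\dots,h\}$ that attain the value $0$, with chains of gap at least $\delta$. Among algorithms with at most $2^{cn}/\varepsilon$ Energy queries, estimating $\ln|H^{-1}(0)|$ within $\varepsilon$ takes $\Theta\big(\varepsilon^{-1}\sqrt{n\log h/\delta}\big)$ Walk queries.

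**Remark (Classical Hamiltonians).** When $\tau=1/\delta$, Theorem 3 improves on the combination of [Zha26] with known schedules by logarithmic factors only. What is new in that setting is the exact order and the matching lower bound in $n$, $h$, $\delta$ and $\varepsilon$ together.

## 3 Overview of Techniques and Key Ideas

### 3.1 Setup and Notation

The *system register* holds $\psi_s$, and we write $H$ also for its action on this register. Let $E_1,\dots,E_N$ be the eigenvalues of $H$, and let $\pi_s(i)=e^{-sE_i}/Z(s)$. There are orthonormal vectors $e_i$, independent of $s$, with $He_i=E_ie_i$ and $\psi_s=\sum_i\sqrt{\pi_s(i)}\,e_i$. We write
$$P_s=\psi_s\psi_s^\dagger,\qquad \mu(s)=\sum_i\pi_s(i)E_i,\qquad g(u)=e^{-u^2/2}.$$
The mean energy $\mu=-(\ln Z)'$ is nonincreasing.

For an interval $[a,b]$ of width $\Delta=b-a$ and an integer *threshold* $k$, define
$$w=\langle\psi_a,\,g(\Delta H-k+\tfrac12)\,\psi_a\rangle,\qquad
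\rho=\langle\psi_b,\,g(\Delta H-k-\tfrac12)\,\psi_b\rangle,\qquad
\gamma=\langle\psi_a,\psi_b\rangle .$$
All three lie in $(0,1]$. The *load* of $([a,b],k)$ is $1/w+1/\rho+1/\gamma^2$.

**Definition 6 (Good Advice).** *Advice* is a partition of $[0,\beta]$ into intervals of width at most $\beta/L$, with a threshold for each interval. It is *good* if its total load $\Lambda$ is at most $C_0L$, where $C_0$ is the constant in Lemma 18.

**Definition 7 (Steep Interval).** An interval $[a,b]$ is *steep* if $\kappa:=(b-a)(\mu(a)-\mu(b))>1/1600$.

### 3.2 Upper Bound

**Ratio of estimators.** The ratio $Z(b)/Z(a)$ is the mean of $e^{-\Delta H}$ in the state $\psi_a$. This observable can be exponentially larger than its mean. Following [Cha25], we keep only a truncated part of $Z(b)$, namely $\operatorname{Tr}[e^{-bH}g(\Delta H-k-\frac12)]$. Its ratio to $Z(a)$ is $e^{-k}w$, and its share of $Z(b)$ is $\rho$. Dividing the two removes the truncation exactly. In statistics, identities of this kind are known as bridge sampling [Ben76, MW96].

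Because the correction is exact, the cutoff may be smooth. A Gaussian cutoff costs about $h\Delta$ Block queries and does not resolve any eigenvalue. This separates the two resources: an interval costs $O(1)$ reflections however large $h\Delta$ is.

**Finding good thresholds.** We measure the energy coarsely, and accept the outcome only if the system is then found in $\psi_b$. A threshold is accepted with so small a probability when its load is large that the expected load is at most $1$. If the test keeps failing, we halve the interval. Only $O(L)$ dyadic intervals are steep, so one pass finds the schedule and all thresholds with $O(L)$ reflections.

**Wrapping up.** We add the numbers $\ln w-\ln\rho$ into a single phase and measure it once. This use of one phase register for all the bridge-sampling ratios is due to Zhang [Zha26]. To avoid logarithmic losses, we produce each phase without error in the adversary framework of [Bel15, BY23, BJY24]. For Walk queries we use electric flows, as in the reflection transducer of Cornelissen, Apers and Gribling [CAG26], who also give an error-free annealing step.

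### 3.3 Lower Bound

We build a ladder of $\ell=\Omega(L)$ energy levels such that every Gibbs distribution is concentrated on a few consecutive levels. Spectra with many energy scales are a familiar source of long schedules [SVV09, WFS26]. Tilting the level weights by $O(\varepsilon/\ell)$ per level changes $\ln Z(\beta)$ by $\Omega(\varepsilon)$, but barely changes any Gibbs distribution over levels. To hide the tilt from queries to $H$, we assign levels to configurations at random. We then analyze the purified assignment, in the manner of Zhandry [Zhd19].

## 4 Preliminaries

**Lemma 8 (Phase Estimation [BHMT02]).** Let $\theta\in[-1,1]$. Measuring $R^{-1/2}\sum_{j<R}e^{ij\theta}|j\rangle$ in the Fourier basis gives $\hat\theta$ with $|\hat\theta-\theta|=O(1/R)$ with probability at least $0.99$.

**Lemma 9 (Alternating Measurements [MW05]).** Let $\chi$ be a unit vector, $\Pi$ a projector, and $p=\|\Pi\chi\|^2$.

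1. One can measure $\Pi$ on $\chi$ and then restore $\chi$, with $O(1)$ measurements of $\Pi$ and $\chi\chi^\dagger$ in expectation.
2. If $\Pi=\chi'\chi'^\dagger$ and $p>0$, one can turn $\chi$ into $\chi'$ with $O(1/p)$ such measurements in expectation.

*Proof.* Assume $0<p<1$, as the other cases are trivial. Alternate the two measurements. The state stays in a plane, and two consecutive outcomes of the same measurement differ with probability $r=2p(1-p)$. In part 1, the first measurement of $\chi\chi^\dagger$ fails with probability $r$, after which $1/r$ rounds are needed on average. In part 2, the first measurement of $\Pi$ fails with probability $1-p$, and $(1-p)/r=1/(2p)$. ∎

Next we set up the adversary framework. As usual, fix a finite set $X$ of inputs, such as all inputs of a given description length. No bound depends on $X$. Each $x\in X$ has two oracles $O_x^1,O_x^2$, which are Hermitian unitaries. Fix weights $\lambda_1,\lambda_2>0$.

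**Definition 10 (Cost).** A kernel $K:X\times X\to\mathbb C$ has *cost* $c(x)$ if there are vectors with
$$K(x,y)=\sum_{j=1,2}\lambda_j\big\langle u_x^j,\big((O_x^j-O_y^j)\otimes I\big)v_y^j\big\rangle,\qquad
\sum_j\big(\|u_x^j\|^2+\|v_x^j\|^2\big)\le c(x).$$
The cost of a *conversion* $\xi_x\to\xi'_x$ is that of the kernel $\langle\xi_x,\xi_y\rangle-\langle\xi'_x,\xi'_y\rangle$.

Taking direct sums shows that costs add under sums and integrals of kernels. In particular, they add when conversions are composed. Multiplying a kernel by a scalar $z$ multiplies its cost by $|z|$. Taking tensor products shows that multiplying a kernel by $\langle m_x,m_y\rangle$ multiplies its cost by $\|m_x\|^2$. Hence an input-dependent phase on both sides of a conversion does not change its cost. Since $X$ is finite, all auxiliary spaces can be taken finite-dimensional.

**Lemma 11 (From Cost to Queries [Bel15, BY23, BJY24]).** Suppose a conversion $\xi_x\to\xi'_x$ of unit vectors has cost at most $c$ for all $x$. Then an algorithm with $O(1+\lambda_jc)$ queries to $O^j$, for $j=1,2$, maps every $\xi_x$ to within distance $0.01$ of $\xi'_x$.

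A proof of this formulation is included in Appendix A.1.

## 5 The Algorithm

We treat two settings together.

| Setting | $O^1$ | $O^2$ | $\lambda_1$ | $\lambda_2$ |
|---|---|---|---|---|
| Theorem 1 | Reflect | Block | $1$ | $\beta h/L$ |
| Theorem 3 | Walk | Energy | $\sqrt\tau$ | $1$ |

Here $O^1$ is the direct sum over the finitely many temperatures used. Since $L\le\lceil\sqrt{\beta h}\rceil$, all weights are at least $1/2$.

### 5.1 The Building Blocks

**Lemma 12 (Ratio Identity).** For every interval $[a,b]$ and threshold $k$, we have $Z(b)/Z(a)=e^{-k}\,w/\rho$.

*Proof.* Expanding the squares gives $e^{-u}g(u-\frac12)=g(u+\frac12)$. With $u=\Delta E_i-k$, this reads $e^{-bE_i}g(u-\frac12)=e^{-k}e^{-aE_i}g(u+\frac12)$. Summing over $i$ gives $Z(b)\rho=e^{-k}Z(a)w$. ∎

#### 5.1.1 TryStep

An *elementary operation* is one of the following unitaries, possibly controlled and with its parameters read from ancillas:

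- a reflection $I-2P_s$ with $s\in[0,\beta]$;
- an evolution $e^{i\theta H}$ with $|\theta|\le2\pi\beta/L$;
- a filter $\begin{pmatrix}F&\sqrt{I-F^2}\\ \sqrt{I-F^2}&-F\end{pmatrix}$ on a flag qubit and the system, where $F=\frac12g(\Delta H-k)$ and $0<\Delta\le\beta/L$.

Let $M$ be the least power of two with $M\ge\beta h+1$.

> **Algorithm 1: TryStep$(a,b)$**
>
> *Require:* the system is in the state $\psi_a$, and $\Delta=b-a\le\beta/L$.
>
> 1. Add an $M$-dimensional register and a flag qubit, both zero. Apply the following unitary $W$. Put the register in uniform superposition over $0\le j<M$ and apply $e^{2\pi ij\Delta H/M}$. Apply the inverse Fourier transform to the register. Apply the filter, with $k$ read from the register.
> 2. Measure the projector $\Pi=P_b\otimes I\otimes|0\rangle\langle0|$.
> 3. If the outcome is positive, measure the register and **return** its value $k$.
> 4. Otherwise, restore $W(\psi_a\otimes|0,0\rangle)$ by Lemma 9, undo $W$, and **return** *fail*.

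**Lemma 13.** For TryStep, the following hold.

1. It uses $O(1)$ elementary operations in expectation. It leaves the system in $\psi_b$ if it returns a threshold, and in $\psi_a$ otherwise.
2. The expected load of its output is at most $1$, counting a failure as load $0$.
3. If $[a,b]$ is not steep, it returns a threshold with probability at least $1/36$.

The proof is in Appendix A.2.

#### 5.1.2 Exact Phases and Exact Moves

An *energy function* is an operator $f(\Delta H-r)$, where $0<\Delta\le\beta/L$, $r$ is real, and $f(u)$ is one of $g(u)$, $\sqrt{1-g(u)^2/4}$, or $e^{i\theta u}$ with $|\theta|\le2\pi$.

Let $\mathcal E_x$ be the space of all vectors $f(H_x)\psi_0$, for arbitrary $f:\mathbb R\to\mathbb C$. It contains every $\psi_s$, and it is preserved by every $P_s$ and every function of $H_x$.

**Lemma 14.** Let $A_x$ be $P_s$ or an energy function, evaluated on input $x$ with parameters independent of $x$. Let $u_x,v_x$ lie in $\mathcal E_x$ tensored with an ancilla space. In both settings, the kernel $\langle u_x,(A_x-A_y)v_y\rangle$ has cost $O(\|u_x\|^2+\|v_x\|^2)$.

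The proof is in Appendix A.3. The next lemma writes the logarithm of a probability into a phase with no error.

**Lemma 15.** In both settings, the following hold.

1. Let $F=g(\Delta H-r)$ be an energy function, let $p=\langle\psi_s,F\psi_s\rangle$, and let $t$ be real. The conversion $\psi_s\to p^{it}\psi_s$ has cost $O(|t|/p)$.
2. The conversion $\psi_a\to\psi_b$ has cost $O(1/\gamma)$.

*Proof.* For part 1, drop $s$ and use subscripts for inputs. Expanding the right side verifies that
$$(p_x-p_y)\langle\psi_x,\psi_y\rangle=\langle F_x\psi_x,(P_x-P_y)\psi_y\rangle+\langle\psi_x,(P_x-P_y)F_y\psi_y\rangle+\langle\psi_x,(F_x-F_y)\psi_y\rangle .$$
By Lemma 14, this kernel has cost $O(1)$. The kernel of the conversion is $(1-(p_y/p_x)^{it})\langle\psi_x,\psi_y\rangle$, and
$$1-(p_y/p_x)^{it}=i\ln\frac{p_x}{p_y}\int_0^t(p_y/p_x)^{i\theta}d\theta
=i(p_x-p_y)\int_0^t\!\!\int_0^\infty\frac{p_x^{-i\theta}}{p_x+z}\cdot\frac{p_y^{i\theta}}{p_y+z}\,dz\,d\theta .$$
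Up to the sign of $t$, the double integral is $\langle m_x,m_y\rangle$ for $m_x(\theta,z)=p_x^{i\theta}/(p_x+z)$. Since $\|m_x\|^2=|t|/p_x$, part 1 follows.

For part 2, write $a_x,b_x$ for the two states on input $x$. Let $\Gamma=(P_{a,x}-P_{a,y})+(P_{b,x}-P_{b,y})$. Then
$$\langle a_x,\Gamma b_y\rangle=\gamma_x\langle b_x,b_y\rangle-\gamma_y\langle a_x,a_y\rangle,\qquad
\langle b_x,\Gamma a_y\rangle=\gamma_x\langle a_x,a_y\rangle-\gamma_y\langle b_x,b_y\rangle .$$
Subtracting and using Lemma 14, the kernel $(\gamma_x+\gamma_y)(\langle a_x,a_y\rangle-\langle b_x,b_y\rangle)$ has cost $O(1)$. Multiplying it by $1/(\gamma_x+\gamma_y)=\int_0^\infty e^{-z\gamma_x}e^{-z\gamma_y}dz$ multiplies the cost by $1/(2\gamma_x)$. ∎

### 5.2 Estimating with Advice

Given advice with thresholds $k_i$, let $\Phi=\sum_i\ln(w_i/\rho_i)$. By Lemma 12,
$$\ln Z(\beta)=\ln N-\sum_ik_i+\Phi. \tag{1}$$

> **Algorithm 2: WithAdvice**
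>
> *Require:* good advice.
>
> 1. Let $R$ be the least power of two above $C_1L/\varepsilon$, for a large constant $C_1$. Let $t_j=j/(C_0L)$.
> 2. Convert $R^{-1/2}\sum_{j<R}|j\rangle\,\psi_0$ into $R^{-1/2}\sum_{j<R}e^{it_j\Phi}|j\rangle\,\psi_\beta$.
> 3. Obtain $\hat\theta$ from the first register by Lemma 8. **Return** $\ln N-\sum_ik_i+C_0L\hat\theta$.

**Lemma 16.** WithAdvice can be implemented with $O(\lambda_jL/\varepsilon)$ queries to $O^j$, for $j=1,2$. If the advice is good, it returns an $\varepsilon$-estimate with probability at least $0.97$.

*Proof.* Restrict $X$ to the inputs for which the given advice is good. Fix a value $t=O(1/\varepsilon)$. For each interval $[a_i,b_i]$ in order, attach the phase $w_i^{it}$ to $\psi_{a_i}$, move to $\psi_{b_i}$, and attach the phase $\rho_i^{-it}$. By Lemma 15, the conversion $\psi_0\to e^{it\Phi}\psi_\beta$ has cost $O(\Lambda/\varepsilon)=O(L/\varepsilon)$.

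The kernel of step 2 is the average of these kernels over $t=t_0,\dots,t_{R-1}$. So it has cost $O(L/\varepsilon)$, and Lemma 11 gives the query bounds.

Since $|\ln p|\le1/p$ on $(0,1]$, we have $|\Phi|\le\Lambda\le C_0L$. Apply Lemma 8 with $\theta=\Phi/(C_0L)$, and use (1). The conversion error changes the success probability by at most $0.02$. ∎

### 5.3 Estimating without Advice

> **Algorithm 3: FindAdvice**
>
> 1. Prepare $\psi_0$. Split $[0,\beta]$ into $L$ equal intervals and put them in a list.
> 2. While the list is not empty, remove its leftmost interval $[a,b]$ and call TryStep$(a,b)$ until it returns a threshold, at most 50 times.
>    - If a threshold $k$ is returned, record $([a,b],k)$.
>    - Otherwise, put the two halves of $[a,b]$ in the list.
> 3. **Return** the recorded pairs.

Call an interval *dyadic* if it arises from one of the $L$ initial intervals by zero or more halvings.

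**Lemma 17.** There are $O(L)$ steep dyadic intervals.

The proof is in Appendix A.4.

**Lemma 18.** There is a constant $C_0$ such that, with probability at least $0.99$, FindAdvice stops within $C_0L$ elementary operations and returns advice of total load at most $C_0L$.

*Proof.* By Lemma 13(1), the system is in $\psi_a$ whenever TryStep$(a,b)$ is called. Let $S$ be the number of steep dyadic intervals. Let $Y$ be the number of intervals processed, and let $Y_T=\min(Y,T)$.

Given the past, an interval that is not steep is halved with probability at most $(35/36)^{50}<1/4$. Every processed interval is initial or is a half of an earlier one. Hence
$$\mathbb EY_T\le L+2\big(S+\tfrac14\mathbb EY_T\big).$$
Letting $T\to\infty$ and using Lemma 17 gives $\mathbb EY\le2L+4S=O(L)$.

There are at most $50Y$ calls to TryStep. Given the past, each call contributes $O(1)$ operations and at most $1$ to the load, in expectation. Both totals therefore have expectation $O(L)$, and Markov's inequality finishes the proof. ∎

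### 5.4 Final Bounds

*Proof of Theorems 1 and 3.* Stop FindAdvice after $C_0L$ elementary operations, and defer its measurements. The result is a circuit of $O(L)$ elementary operations, interleaved with input-independent gates on ancillas. Its state always lies in $\mathcal E_x$ tensored with the ancilla space.

If an elementary operation $A_x$ is applied to the current state $\xi_x$, the kernel of this step is
$$\langle\xi_x,\xi_y\rangle-\langle A_x\xi_x,A_y\xi_y\rangle=\langle A_x\xi_x,(A_x-A_y)\xi_y\rangle .$$
Split both vectors according to the values of the control, parameter and flag registers. The squared norms of the parts of each vector sum to $1$, so Lemma 14 gives cost $O(1)$. Input-independent gates have cost $0$.

The whole circuit thus has cost $O(L)$. By Lemma 11, its final state can be prepared within distance $0.01$ using $O(\lambda_jL)$ queries to $O^j$. Measuring this state gives good advice with probability at least $0.97$. Now run WithAdvice. By Lemma 16, the total failure probability is at most $0.06$, and the number of queries to $O^j$ is $O(\lambda_jL/\varepsilon)$. Substituting the weights gives both theorems. ∎

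Theorem 2 is proved in Appendix C.

## 6 Lower Bounds

### 6.1 Lower Bounds: The Ladder

Recall that $q=\min(n,\beta h)$ is at least a large constant. Set
$$m=\max\big(1,\lfloor\tfrac1{40}\log_2(\beta h/n)\rfloor\big),\qquad k=\big\lfloor\sqrt{q/(40m)}\big\rfloor,\qquad \ell=mk.$$
For $j=ik+r$ with $0\le i<m$ and $1\le r\le k$, let
$$d_j=2^{i+1}k/\beta,\qquad s_j=2^{-i}\beta-r/d_j .$$
Also let $s_0=\beta$. In this section and Appendix B, the energy levels are $E_0=0$ and $E_j=E_{j-1}+d_j$. Define two distributions on $\{0,\dots,\ell\}$ by
$$\nu_j/\nu_{j-1}=e^{d_js_j},\qquad \nu'_j\propto\nu_je^{\varphi_j},\qquad\text{where }\varphi_j=6\varepsilon\max(0,1-2j/\ell).$$
Let $z(s)=\sum_j\nu_je^{-sE_j}$, and let $\sigma_s$ be the unit vector with entries $(\nu_je^{-sE_j}/z(s))^{1/2}$. Define $z'$ and $\sigma'_s$ from $\nu'$ in the same way.

**Lemma 19.** The construction has the following properties.

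1. $\ell=\Omega(L)$, $\ell\le q$, and $E_\ell\le h$. All $\nu_j$ and $\nu_j'$ are $\Omega(e^{-n/20})$.
2. $\|\sigma_0-\sigma_0'\|=O(\varepsilon e^{-q/640})$.
3. $\|\sigma_s-\sigma'_s\|=O(\varepsilon/\ell)$ for all $s\in[0,\infty]$.
4. $\ln z'(s)-\ln z(s)\ge4\varepsilon$ for all $s\in[\beta,\infty]$.

The proof is in Appendix B.1.

### 6.2 Lower Bounds: Thermal Queries

Let $N=2^n$. Draw the level of each configuration $\omega$ independently from $\nu$, and let $H(\omega)$ be the energy of that level. The second family of inputs uses $\nu'$. In both families we use the chain
$$\mathcal P_s(\omega,\omega')=(1-\delta)\mathbf 1[\omega=\omega']+\delta\,\pi_s(\omega'),$$
which has gap $\delta$. For $\delta=1$, its Walk query is Prepare. So it suffices to prove part 2 of Theorem 4 for these chains.

Purify the random input by an *input register* of $N$ cells, initially in the state $\sigma_0^{\otimes N}$. Queries are controlled on this register. A subscript $\omega$ on an operator means that it acts on cell $\omega$. Define
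$$V_s^\circ=N^{-1/2}\sum_\omega|\omega\rangle\otimes(\sigma_s\sigma_0^\dagger)_\omega .$$
This operator has norm at most $1$. Let $O$ be the Walk query. Let $O^\circ$ be the operator that, at temperature $s$ and current configuration $\omega_0$, acts as $I-BB^\dagger$ with
$$B=\big(|\bot\rangle-\sqrt{1-\delta}\,|\omega_0\rangle\big)\otimes I-\sqrt\delta\,V_s^\circ. \tag{2}$$

**Lemma 20.** The following hold for $\nu$, and likewise for $\nu'$ with the corresponding operator $O'^\circ$.

1. With probability $1-\exp(-\Omega(2^{n/3}))$, we have $Z(s)\in(1\pm N^{-1/4})Nz(s)$ for all $s\in[0,\infty]$.
2. If the joint state $\Psi$ is reached with at most $T$ queries, where $1\le T\le2^{n/20}$, then $\|(O-O^\circ)\Psi\|=O(TN^{-1/4})$.

The proof is in Appendix B.2.

*Proof of Theorem 4.* Take $c=1/1000$. For classical $H$ we may supply a block encoding built from two Energy queries. So suppose the algorithm makes $T_1$ Walk queries and $T_2\le2\cdot2^{cq}/\varepsilon$ Energy queries. We may assume $T_1\le L/(\varepsilon\sqrt\delta)$. Then $T=T_1+T_2\le2^{n/20}$, if $C$ is large.

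By Lemmas 19(4) and 20(1), comparing the output with a fixed number identifies the family with probability at least $0.6$ in each case.

Let $U$ be the plane rotation taking $\sigma_0$ to $\sigma_0'$, so that $\|U-I\|=O(\varepsilon e^{-q/640})$. Let $\mathcal U=U^{\otimes N}$ act on the input register. Let $\Psi,\Psi'$ be the current joint states for the two families. We track the *progress* $\langle\Psi',\mathcal U\Psi\rangle$.

The progress starts at $1$. Since $\mathcal U$ does not affect the output distribution, its final absolute value is at most $2\sqrt{0.6\cdot0.4}<0.98$. Input-independent gates do not change it. A query $Q$, which is a Hermitian unitary, changes it by
$$\langle Q\Psi',(\mathcal UQ-Q\,\mathcal U)\Psi\rangle .$$

An Energy query at $\omega$ touches only cell $\omega$. It therefore changes the progress by at most $2\|U-I\|$.

For a Walk query, apply Lemma 20(2) to $\Psi$ and to $O\Psi'$. The change is at most $\|\mathcal UO^\circ\mathcal U^\dagger-O'^\circ\|+O(TN^{-1/4})$. Moreover,
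$$\mathcal UV_s^\circ\mathcal U^\dagger-V_s'^\circ=N^{-1/2}\sum_\omega|\omega\rangle\otimes\big((U\sigma_s-\sigma_s')\sigma_0'^\dagger\big)_\omega .$$
This has norm at most $\|U\sigma_s-\sigma'_s\|$, which is $O(\varepsilon/\ell)$ by Lemma 19, using $\ell\le q$. By (2), $\|\mathcal UO^\circ\mathcal U^\dagger-O'^\circ\|=O(\sqrt\delta\,\varepsilon/\ell)$.

Summing over all queries gives
$$0.02\le O\big(T_1\sqrt\delta\,\varepsilon/\ell\big)+O\big(T_2\,\varepsilon e^{-q/640}\big)+O\big(T^2N^{-1/4}\big).$$
For large $C$, the last two terms sum to at most $0.01$. Hence $T_1=\Omega(\ell/(\varepsilon\sqrt\delta))=\Omega(L/(\varepsilon\sqrt\delta))$. ∎

### 6.3 Lower Bounds: Approximate Counting

*Proof of Corollary 5.* Put $\beta=2n$, so that $L=\Theta(\sqrt{n\log h})$. Then $1\le Z(\beta)/|H^{-1}(0)|\le1+2^ne^{-2n}$, and Theorem 3 with error $\varepsilon/2$ gives the upper bound.

For the lower bound, take the ladder for these $\beta$ and $h$, and multiply all energies by $\beta/(2k)$. This only relabels the temperatures. The gaps become the integers $2^i$, and the largest energy is less than $k2^m\le h$. Lemmas 19(4) and 20(1) hold at $s=\infty$, so the proof of Theorem 4 applies to $Z(\infty)=|H^{-1}(0)|$. ∎

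# Appendix

## A Proofs for Sections 4 and 5

### A.1 Proof of Lemma 11

We suppress identity factors. For one oracle, let $G_{xy}=I-O_xO_y$ and $\bar u_x=O_xu_x$. Then
$$\langle u_x,(O_x-O_y)v_y\rangle=\langle\bar u_x,G_{xy}v_y\rangle,\qquad G_{yx}^\dagger=G_{xy},\qquad O_xG_{xy}O_y=-G_{xy}.$$
The kernel $K$ of a conversion is Hermitian. Averaging it with its adjoint gives
$$K(x,y)=\sum_j\frac{\lambda_j}2\Big(\langle\bar u^j_x,G^j_{xy}v^j_y\rangle+\langle v^j_x,G^j_{xy}\bar u^j_y\rangle\Big)=\sum_j\langle z_x^j,G^j_{xy}z_y^j\rangle,$$
where
$$z_x^j=\tfrac12\sqrt{\lambda_j}\,\big[(\bar u_x^j+v_x^j)\oplus O_x^j(\bar u_x^j-v_x^j)\big],\qquad\|z_x^j\|^2\le\lambda_jc .$$
So the families $\xi_x\oplus O_x^1z_x^1\oplus O_x^2z_x^2$ and $\xi_x'\oplus z_x^1\oplus z_x^2$ have the same Gram matrix. Some unitary $S$, independent of $x$, therefore maps the first family to the second.

Let $T_j\ge1$ be the least power of two with $T_j\ge10^5\lambda_jc$. By symmetry, assume $T_2=rT_1$ for an integer $r$. Use a uniform ancilla to split the input into a direct sum of $T_2$ slots, each holding $\xi_x/\sqrt{T_2}$. Suppose for now that we also hold $r$ slots with $z_x^1/\sqrt{T_2}$ and one slot with $z_x^2/\sqrt{T_2}$.

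Repeat the following $T_1$ times. Apply $O^1$ to all the $z^1$ slots with one query. Then, for each $z^1$ slot in turn, apply $O^2$ to the $z^2$ slot, and apply $S$ to these two slots and an unused input slot.

This turns each input slot into $\xi'_x/\sqrt{T_2}$ and restores the extra slots, with $T_j$ queries to $O^j$. The extra slots have total squared norm at most $2\cdot10^{-5}$. Starting with them empty therefore gives an output within $2\sqrt{2\cdot10^{-5}}<0.01$ of the target. ∎

### A.2 Proof of Lemma 13

*Part 1.* Measuring $\Pi$ takes one controlled reflection. Measuring the projector onto $W(\psi_a\otimes|0,0\rangle)$ takes $W^\dagger$, one controlled reflection, and $W$. The claim follows from Lemma 9.

*Part 2.* Let $D(v)=M^{-1}\sum_{j<M}e^{2\pi ijv/M}$. The vector $(D(u-k))_{0\le k<M}$ is the inverse Fourier transform of $M^{-1/2}(e^{2\pi iju/M})_j$. So it has norm $1$, and its derivative in $u$ has norm at most $2\pi$. Define the vector
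$$K(u)=\big(\tfrac12D(u-k)\,g(u-k)\big)_{0\le k<M}.$$
Then $\|K(u)\|\le\frac12$ and $\|K'(u)\|\le\frac12(2\pi+1)<4$. TryStep returns $k$ with probability $|c_k|^2$, where
$$c=\sum_i\sqrt{\pi_a(i)\pi_b(i)}\;K(\Delta E_i).$$
In particular, $\sum_k|c_k|^2\le\gamma^2/4$.

Completing the square gives $g(u)^2\le e^{1/4}g(u\pm\frac12)$. Write $w_k,\rho_k$ for the values of $w,\rho$ at threshold $k$. By Cauchy–Schwarz,
$$|c_k|^2\le\tfrac14\|g(\Delta H-k)\psi_a\|^2\,\|D(\Delta H-k)\psi_b\|^2\le\tfrac14e^{1/4}\,w_k\,\|D(\Delta H-k)\psi_b\|^2 .$$
The last squared norms sum to $1$ over $k$. Hence $\sum_k|c_k|^2/w_k\le e^{1/4}/4$. Exchanging the roles of $a$ and $b$ gives the same bound for $\rho_k$. The expected load is at most $e^{1/4}/2+1/4<1$.

*Part 3.* Let $u_0=\ln(Z(a)/Z(b))$, which lies in $[0,M-1]$. Let $Y_i=\ln(\pi_a(i)/\pi_b(i))=\Delta E_i-u_0$. Then
$$\kappa=\sum_i(\pi_a(i)-\pi_b(i))Y_i=\sum_i\sqrt{\pi_a(i)\pi_b(i)}\;2Y_i\sinh(Y_i/2)\ge\sum_i\sqrt{\pi_a(i)\pi_b(i)}\,Y_i^2 .$$
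Since relative entropy is nonnegative, $\mathbb E_{\pi_b}Y\le0$, and so $\mathbb E_{\pi_a}Y\le\kappa$. Jensen's inequality gives $\gamma=\mathbb E_{\pi_a}e^{-Y/2}\ge1-\kappa/2$. By the bound on $K'$ and Cauchy–Schwarz,
$$\|c-\gamma K(u_0)\|\le4\sum_i\sqrt{\pi_a(i)\pi_b(i)}\,|Y_i|\le4\sqrt\kappa\le0.1 .$$
For $|v|\le\frac12$ we have $|D(v)|\ge2/\pi$. The entry of $K(u_0)$ at the integer nearest to $u_0$ therefore shows that $\|K(u_0)\|\ge e^{-1/8}/\pi>0.28$. Thus $\|c\|\ge0.28(1-1/3200)-0.1>1/6$. ∎

### A.3 Proof of Lemma 14

*Energy functions from Block.* Each allowed $f$ has the form $f(u)=\int e^{i\xi u}d\nu(\xi)$ for a complex measure with $\int|\xi|\,d|\nu|=O(1)$. Indeed, $g$ and $\sqrt{1-g^2/4}-1$ are Schwartz functions. Duhamel's formula gives
$$e^{i\xi\Delta H_x}-e^{i\xi\Delta H_y}=i\int_0^{\xi\Delta}e^{i\theta H_x}(H_x-H_y)e^{i(\xi\Delta-\theta)H_y}\,d\theta .$$
Also $H_x-H_y=h\langle0|(O^2_x-O^2_y)|0\rangle$. So the kernel is an integral of terms
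$$\big\langle e^{-i\theta H_x}u_x\otimes|0\rangle,\ (O_x^2-O_y^2)\,e^{i(\xi\Delta-\theta)H_y}v_y\otimes|0\rangle\big\rangle$$
against an input-independent measure of total variation $O(h\Delta)=O(\lambda_2)$. This gives the claimed cost.

*Energy functions from Energy.* Let $\hat f$ multiply a value $E$ in the answer register by $f(\Delta E-r)$, so that $\|\hat f\|\le1$. Then $A_x=\langle0|O_x^2\hat fO_x^2|0\rangle$, and
$$A_x-A_y=\langle0|\,(O_x^2-O_y^2)\hat fO_y^2+O_x^2\hat f(O_x^2-O_y^2)\,|0\rangle .$$
Both terms have the form required by Definition 10.

*Projectors from Reflect.* Here $P_x-P_y=-\frac12(O^1_x-O^1_y)$ at temperature $s$.

*Projectors from Walk.* Let $T_x$ append $|\bot\rangle$ and apply Walk$(s)$. Put $\nabla_x=(I-\mathrm{SWAP})T_x/\sqrt2$. By reversibility, $\nabla_x\psi_x=0$ and $\nabla_x^\dagger\nabla_x=I-\mathcal D_x$, where $\mathcal D_x$ has entries $\sqrt{\mathcal P_s(\omega,\omega')\mathcal P_s(\omega',\omega)}$.

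A vector $\phi\in\mathcal E_x$ orthogonal to $\psi_x$ equals $f(H_x)\psi_x$ for some $f$ of mean zero under $\pi_s$. Treating real and imaginary parts separately, the definition of $\tau$ gives
$$\langle\phi,(I-\mathcal D_x)^{-1}\phi\rangle=\sum_{t\ge0}\langle\phi,\mathcal D_x^t\phi\rangle\le\tau\|\phi\|^2,$$
where the inverse is taken on the orthogonal complement of $\psi_x$.

Define the flow $J_x=\nabla_x(I-\mathcal D_x)^{-1}(I-P_x)u_x$. Then $\nabla_x^\dagger J_x=(I-P_x)u_x$ and $\|J_x\|^2\le\tau\|u_x\|^2$. Since $\nabla_yP_y=0$,
$$\langle u_x,(I-P_x)P_yv_y\rangle=\langle J_x,(\nabla_x-\nabla_y)P_yv_y\rangle
=\sqrt\tau\,\Big\langle\frac{(I-\mathrm{SWAP})J_x}{\sqrt{2\tau}},\,(O_x^1-O_y^1)\big(P_yv_y\otimes|\bot\rangle\big)\Big\rangle .$$
This kernel has cost at most $2\|u_x\|^2+\|v_x\|^2$. The kernel $\langle u_x,P_x(I-P_y)v_y\rangle$ is handled symmetrically, with the flow of $v_y$. Finally, $P_x-P_y=P_x(I-P_y)-(I-P_x)P_y$. ∎

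### A.4 Proof of Lemma 17

We group intervals by energy scale, in the spirit of the schedule bounds of [SVV09]. Let $\bar\mu(s)=\mu(s)-\min_iE_i$. This function is nonincreasing, takes values in $[0,h]$, and satisfies $\int_0^\beta\bar\mu\le\ln N\le n$.

Let $q=\min(n,\beta h)$ and $M_j=2^jq/\beta$. Let $J\ge0$ be least with $M_J\ge h$. If $\beta h\le n$, then $J=0$. Otherwise, $J=O(\ln(1+\beta h/n))$. In both cases, $\sqrt q+\sqrt{Jn}=O(L)$.

Give $[a,b]$ class $0$ if $\bar\mu(a)\le M_0$, and class $j\ge1$ if $M_{j-1}<\bar\mu(a)\le M_j$. Let $B_0=\beta$. For $j\ge1$, let $B_j$ be the length of $\{s\in[0,\beta]:\bar\mu(s)>M_{j-1}\}$. An interval of class $j$ has $a\le B_j$. Also $M_0B_0=q$, and
$$\sum_{j\ge1}M_jB_j=\int_0^\beta\sum_{j\ge1:\,M_{j-1}<\bar\mu(s)}M_j\,ds\le4\int_0^\beta\bar\mu\le4n .$$

Consider the steep dyadic intervals of class $j$ and width $\Delta$ with $a>0$. Their left endpoints are positive multiples of $\Delta$, so there are at most $B_j/\Delta$ of them. Their interiors are disjoint, and on each of them $\bar\mu$ drops by more than $1/(1600\Delta)$ within the range $[0,M_j]$. So there are also at most $1600\Delta M_j$ of them.

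Summing the smaller of these bounds over the dyadic widths gives $O(\sqrt{M_jB_j})$. By Cauchy–Schwarz, the sum over all classes is $O(\sqrt q+\sqrt{Jn})=O(L)$.

A steep interval with $a=0$ has $1/(1600h)<\Delta\le\beta$, so there are $O(1+\ln(\beta h))$ of these. We have $\ln(\beta h)\le\ln q+\ln(1+\beta h/n)$. The first term is at most $\sqrt q=O(L)$. The second is $O(n)$ because $\beta h\le2^n$, and hence it is $O(\sqrt{n\ln(1+\beta h/n)})=O(L)$. ∎

## B Proofs for Section 6

### B.1 Proof of Lemma 19

*Part 1.* If $m>1$, then $q=n$, $m\le n/40$ and $2^m\le\beta h/n$. So in all cases $k\ge1$ and $q/160\le mk^2\le q/40$. It follows that $\sqrt{mq/160}\le\ell\le q$, and $\sqrt{mq}=\Omega(L)$. Also $E_\ell<2^{m+1}k^2/\beta\le h$.

For $j=ik+r$ we have $d_js_j=2k-r\in[k,2k]$. So the weights $\nu_j$ grow by a factor of at least $e$ per level. This gives $\nu_\ell\ge1/2$ and $\nu_j\ge\frac12e^{-2k\ell}\ge\frac12e^{-q/20}$. Finally, $\nu_j'\ge e^{-6}\nu_j$.

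*Part 2.* The tilt $\varphi$ is supported on $j<\ell/2$. These levels have $\nu$-mass at most $2e^{-k\ell/2}\le2e^{-q/320}$. Multiplying the entries of $\sigma_0$ by $e^{\varphi_j/2}$ therefore moves it by $O(\varepsilon e^{-q/640})$. Normalizing gives $\sigma_0'$ and at most doubles the distance.

*Part 3.* Write $p_j=\sigma_s(j)^2$, so that $p_j/p_{j-1}=e^{d_j(s_j-s)}$. Note that $s_{j-1}-s_j=1/d_j$ and $d_{j+1}\le2d_j$. Let $j^*$ be the largest $j$ with $s_j\ge s$, or $0$ if there is none.

For $j\ge j^*+2$ we have $s\ge s_{j-1}$, so $p_j/p_{j-1}\le e^{-1}$. For $1\le j\le j^*-1$ we have $s\le s_{j+1}$, so $p_j/p_{j-1}\ge e^{1/2}$. Hence
$$p_j\le e^{-(|j-j^*|-1)/2}\quad\text{for all }j. \tag{3}$$
The vector $\sigma_s'$ is the normalization of $(\sigma_s(j)e^{(\varphi_j-\varphi_{j^*})/2})_j$. Since $|\varphi_j-\varphi_{j^*}|\le\min(6,12\varepsilon|j-j^*|/\ell)$, the claim follows from (3).

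*Part 4.* For $s\ge\beta$ we have $j^*=0$, so $\sum_jjp_j=O(1)$ by (3). By Jensen's inequality,
$$\ln\frac{z'(s)}{z(s)}=\ln\sum_jp_je^{\varphi_j}-\ln\sum_j\nu_je^{\varphi_j}\ge6\varepsilon\big(1-O(1/\ell)\big)-O(\varepsilon e^{-q/320}).$$
This is at least $4\varepsilon$ when $q$ is large. ∎

### B.2 Proof of Lemma 20

We give the proof for $\nu$. It uses only the bounds in Lemma 19(1), so it applies to $\nu'$ as well.

Let $\zeta=1/\min_j\nu_j=O(2^{n/13})$. Call $H$ *typical* if every level $j$ contains $(1\pm N^{-1/4})N\nu_j$ configurations. By Hoeffding's inequality, $H$ is atypical with probability at most
$$2(\ell+1)\exp(-2\sqrt N/\zeta^2)=\exp(-\Omega(2^{n/3})).$$
Part 1 holds for every typical $H$.

For part 2, let $G_s=\operatorname{diag}(e^{-sE_j/2})/\sqrt{z(s)}$. Then $G_s\sigma_0=\sigma_s$ and $\|G_s\|^2\le\zeta$. Define
$$V_s=N^{-1/2}\sum_\omega|\omega\rangle\otimes(G_s)_\omega ,$$
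and define $\widetilde O$ by (2) with $V_s$ in place of $V_s^\circ$. We compare $O$ with $\widetilde O$, and then $\widetilde O$ with $O^\circ$.

*Comparing $O$ with $\widetilde O$.* Both are controlled on $H$. For fixed $H$, the operator $V_s$ produces the vector $\sqrt{Z(s)/(Nz(s))}\,\psi_s$, whose squared norm is at most $\zeta$. The vector prepared by Walk differs from $\sqrt{1-\delta}|\omega_0\rangle+\sqrt\delta\,\psi_s$ only in entry $\omega_0$, and by at most $\sqrt{\pi_s(\omega_0)}$. For typical $H$, this is $O(\sqrt{\zeta/N})$. Hence $\|O-\widetilde O\|$ is $O(N^{-1/4})$ for typical $H$, and $O(\zeta)$ for all $H$.

Let $\widetilde\Psi$ be obtained by running the algorithm with $\widetilde O$ in place of $O$. Replacing $T$ unitaries by operators within distance $\eta$ of them changes the output by at most $e^{T\eta}-1$. Typical inputs therefore contribute $O(TN^{-1/4})$ to $\|\Psi-\widetilde\Psi\|$. Atypical inputs contribute at most $\exp(O(T\zeta)-\Omega(2^{n/3}))$, which is smaller because $T\zeta=O(2^{n/7})$. The same argument applies with one more query. Thus
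$$\|\Psi-\widetilde\Psi\|+\|O\Psi-\widetilde O\widetilde\Psi\|=O(TN^{-1/4}). \tag{4}$$

*Comparing $\widetilde O$ with $O^\circ$.* Extend $\sigma_0$ to an orthonormal basis of one cell. Let $\mathcal S_r$ be the span of the states in which at most $r$ cells hold a basis vector other than $\sigma_0$. Each term of $\widetilde O$ or of an Energy query touches at most two cells. So $\widetilde\Psi\in\mathcal S_{2T}$.

For $\phi\in\mathcal S_r$,
$$\|(V_s-V_s^\circ)\phi\|^2=\frac1N\sum_\omega\big\|\big(G_s(I-\sigma_0\sigma_0^\dagger)\big)_\omega\phi\big\|^2\le\frac{\zeta r}N\|\phi\|^2 .$$
The adjoint of $V_s-V_s^\circ$ maps $\mathcal S_r$ into $\mathcal S_{r+1}$. Its norm on $\mathcal S_r$ is therefore at most $\sqrt{\zeta(r+1)/N}$. Expanding (2), and using $\|V_s\|\le\sqrt\zeta$ and $\|V_s^\circ\|\le1$, gives
$$\|(\widetilde O-O^\circ)\widetilde\Psi\|=O\big(\zeta\sqrt{T/N}\big)=O(TN^{-1/4}).$$
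Together with (4) and $\|O^\circ\|=O(1)$, this proves part 2. ∎

## C Extending to Fixed Temperatures

We prove Theorem 2 by implementing the algorithm directly, without Lemma 11. We use the following result.

**Lemma 21 (Hamiltonian Simulation [LC19, GSLW19]).** Suppose a unitary with $r$ ancilla qubits has a Hermitian top-left block $A$. For real $t$ and $0<\eta<1/2$, one can implement $e^{itA}$ within error $\eta$ using $O(|t|+\log(1/\eta))$ controlled calls to the unitary and its inverse, and $O(r+1)$ other gates per call.

Let $\eta=(\varepsilon/(2\beta h))^{C_2}$ for a large constant $C_2$. Evolution times stored in a binary register are handled one bit at a time.

**Gaussian filters.** For a standard Gaussian $\xi$, we have $g(u)=\mathbb Ee^{i\xi u}$. Truncate $\xi$ at $O(\sqrt{\log(1/\eta)})$ and round it to a grid of spacing $\Theta(\eta/M)$. This changes the expectation by $O(\eta)$ for all $|u|\le2M$. The corresponding superposition over $\xi$ can be prepared within error $\eta$ using $\widetilde O(1)$ gates [GR02].

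Let $\alpha\in\{1,1/\sqrt2\}$ and $|r|\le M$. Prepare this superposition, apply $e^{i\xi\alpha(\Delta H-r)}$, and undo the preparation. The top-left block of this circuit is within $\widetilde O(\eta)$ of $g(\alpha(\Delta H-r))$. By Lemma 21, it uses $\widetilde O(\beta h/L)$ Block queries. The same bound holds for the evolutions in TryStep.

**Finding the advice.** Run FindAdvice with these circuits, taking $\alpha=1$. One more qubit supplies the factor $\frac12$ in the filter, and $\Pi$ now requires all ancillas other than the threshold register to be zero. The temperatures $a,b$ are classical values in every call.

Lemma 9 holds for any unitary $W$. So each call still ends exactly in $\psi_a$ or $\psi_b$, after $O(1)$ operations in expectation. The vector $c$ of Appendix A.2 changes by $\widetilde O(\eta)$, and so does the distribution of the outcome of a call. Coupling with the ideal run and using Lemma 18, we obtain good advice within $O(L)$ calls with probability at least $0.98$.

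**Attaching one phase.** Let $p$ be one of the numbers $w_i,\rho_i$, and let $\psi_s$ be its state. Good advice has $p\ge1/(C_0L)$, and there are $O(L)$ such numbers.

Let $W$ be the Gaussian circuit with $\alpha=1/\sqrt2$ and the shift $r$ that defines $p$. Put
$$\chi=\psi_s\otimes|0\rangle,\qquad Q=\chi\chi^\dagger,\qquad\Pi=W^\dagger(I\otimes|0\rangle\langle0|)W .$$
Since $g(u/\sqrt2)^2=g(u)$, the probability $\tilde p=\|\Pi\chi\|^2$ is within $\widetilde O(\eta)$ of $p$.

First we estimate $\tilde p$ roughly. Using Lemma 9(1), measure $\Pi$ and restore $\chi$ until $m=\lceil C_2\ln(2L)\rceil$ positive outcomes have occurred. If this takes $T$ trials, set $\hat p=m/(2T)$. The expected number of trials is $m/\tilde p$. By Chernoff and union bounds, with probability at least $0.99$ we have $\tilde p/4\le\hat p\le\tilde p$ for all the numbers $p$.

Now let $J=\lceil\hat p^{-1}\ln(1/\eta)\rceil$ and $S=\sum_{j\le J}1/j$, and define
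$$A=\frac1S\sum_{j=1}^J\frac1j\big(Q(I-\Pi)Q\big)^j .$$
This is a convex combination of products of projectors. It has a block encoding with $O(J)$ uses of Reflect$(s)$, $W$ and $W^\dagger$: prepare a superposition over $j$, and run the first $j$ of $J$ rounds.

The vector $\chi$ is an eigenvector of $SA$ with eigenvalue $\sum_{j\le J}(1-\tilde p)^j/j$. This is within $\eta$ of $-\ln\tilde p$. So evolving under $A$ for time $\mp tS$, with $t=O(1/\varepsilon)$ read from the phase register of Algorithm 2, attaches the phase $p^{\pm it}$ up to error $\widetilde O(\eta L/\varepsilon)$. By Lemma 21, this takes $\widetilde O(1/(\varepsilon p))$ reflections and Gaussian circuits.

**The full pass.** Visit the intervals in order, as in Lemma 16. Move from $\psi_a$ to $\psi_b$ by Lemma 9(2), with $O(1/\gamma^2)$ reflections in expectation.

If the evolutions under $A$ were exact, the phase register would be unentangled with the other registers at every measurement, so the measurements would not disturb it. The simulation and phase errors total $\widetilde O(\eta L^2/\varepsilon)$, which is negligible. Lemma 8 and (1) then give an $\varepsilon$-estimate.

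On the good events above, the expected number of reflections and Gaussian circuits is $\widetilde O(L+\Lambda/\varepsilon)=\widetilde O(L/\varepsilon)$. Stopping at a large constant multiple of this bound keeps the total failure probability below $1/10$. Each Gaussian circuit uses $\widetilde O(\beta h/L)$ Block queries and $\widetilde O((n_B+1)\beta h/L)$ other gates. This proves Theorem 2. ∎
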